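\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mthree}{{\mathbb M}^{3\times3}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\sym}{{\rm sym}\,}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Ct}{{\mathcal C}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\CG}{{\mathbf C}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent{\em Step #1. #2}\par\smallskip\noindent\ignorespaces}

\title[Local minimizers of thin plates and membrane theory]
{Convergence of local minimizers of thin elastic plates to nonlinear membrane theory}
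\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equilibria of a three-dimensional elastic plate of thickness $h\to0$ under loads and stretches of order one. For materials with convex relaxed membrane energy we prove that deformations which minimize the energy in an $L^\infty$-ball of radius $r_h\gg h$ converge to global minimizers of the Le Dret--Raoult membrane functional, and that their stresses converge strongly. The threshold is sharp: for a polyconvex single-well energy and every $\Lambda$ there are local minimizers of radius $\Lambda h$ whose limit is not even stationary. Below the threshold we identify the obstruction. Under a convexity condition in the strain, which every nondegenerate single-well energy satisfies near its well, stable equilibria converge if and only if they do not fold on the scale of the thickness. The proof rests on a gap theorem at finite strain, obtained by combining outer and inner variations.
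\end{abstract}

\maketitle

\section{Introduction and main results}

A thin sheet wrinkles instead of sustaining compression. Its macroscopic state is described by tension field theory, whose derivation from three-dimensional elasticity concerns global minimizers. A wrinkled sheet, however, may have many stable configurations. In this paper we ask which of them are described by the membrane limit.

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain, $I_h:=(-\frac h2,\frac h2)$, and $\Omega_h:=\omega\times I_h$. On thin domains we use the measure $d_hx:=h^{-1}dx$; norms, convergence in measure, and equi-integrability refer to it. We write $x=(x',x_3)$, identify $\R^2$ with $\R^2\times\{0\}$, and regard functions of $x'$ as functions of $x$. A bar denotes the average over the thickness, and $F'$ denotes the first two columns of $F\in\mthree$. The energy of a deformation $y$ is
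$$
J^h(y):=\int_{\Omega_h}\big(W(\nabla y)-f\cdot y\big)\,d_hx-\frac1h\int_{\partial\omega\times I_h}g\big(x',\tfrac{x_3}h\big)\cdot y\,d\mathcal H^2 ,
$$
where $f=f(x')$ and $g$ are bounded. On $W:\mthree\to[0,+\infty)$ we always assume:
\begin{itemize}
\item[(h1)] $W(RF)=W(F)$ for all $R\in SO(3)$ and $F\in\mthree$;
\item[(h2)] $W$ is of class $C^1$ and, for some $p>1$, $\theta>1$, and $c,C>0$,
\begin{gather*}
W(F)\ge c|F|^p-C,\qquad |DW(F)|\le C(1+|F|^{p-1}),\\
DW(F):F\ge\theta W(F)-C .
\end{gather*}
\end{itemize}
Given a nonempty relatively open set $\Gamma\subset\partial\omega$ and Lipschitz maps $y_0$ and $b$, the admissible class is
$$
\A_h:=\big\{y\in W^{1,p}(\Omega_h;\R^3):\ y=y_0(x')+h\,b(x',\tfrac{x_3}h)\ \text{on }\Gamma\times I_h\big\}.
$$

Le Dret and Raoult \cite{LDR} showed that the $\Gamma$-limit of $J^h$ is
$$
J_0(y):=\int_\omega\big(QW_0(\nabla y)-f\cdot y\big)\,dx'-\int_{\partial\omega}\bar g\cdot y\,d\mathcal H^1
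$$
on $\A_0:=\{y\in W^{1,p}(\omega;\R^3): y=y_0\text{ on }\Gamma\}$. Here $QW_0$ is the quasiconvex envelope of $W_0(A):=\min\{W(F):F'=A\}$. We denote by $V$ the convex envelope of $W_0$; it is of class $C^1$ by Lemma~\ref{contact}. Pipkin \cite{P86,P94} recognized tension field theory as the relaxation of $W_0$. He proved that
\begin{itemize}
\item[(h3)] $QW_0=V$
\end{itemize}
whenever $W_0(A)$ is a convex function of $A^TA$, as it is for the Saint Venant--Kirchhoff material. Another example, which is polyconvex and vanishes exactly on $SO(3)$, is
\begin{equation}\label{model}
W_*(F):=\tfrac14|F^TF|^2-\det F+\tfrac14 .
\end{equation}
It satisfies all the hypotheses of this paper (Lemma~\ref{examples}).

$\Gamma$-convergence yields convergence of global minimizers, and existence of local minimizers near an isolated local minimizer of the limit \cite{KS}. It does not describe the limit of a given sequence of local minimizers; see \cite{Br}. Convergence of equilibria was proved for beams in the bending regime by Mora, M\"uller, and Schultz \cite{MMS} and by Mora and M\"uller \cite{MM}, and for plates in the von K\'arm\'an regime by M\"uller and Pakzad \cite{MP}; see \cite{Lew,MS,DM} for shells and for physical growth conditions. In all these results the strain tends to zero and the deformation gradients converge strongly. In the membrane regime neither holds, and stationarity alone is not enough. For instance, if $W=W_*$ and $0<a<1$, the flat compressed state $y(x)=(ax',a^{2/3}x_3)$ is an equilibrium for its own lateral boundary values. Its energy is positive, whereas $\min J_0=0$.

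We say that a sequence $y^h\in\A_h$ {\em converges to membrane theory\/} if:
\begin{itemize}
\item[(a)] $J^h(y^h)$ and $\inf J^h$ both tend to $\min J_0$;
\item[(b)] every subsequence has a further subsequence with $\|y^h-y\|_{L^p}\to0$, where $y$ minimizes $J_0$ and $QW_0(\nabla y)=V(\nabla y)$ a.e.;
\item[(c)] along this subsequence $\|DW(\nabla y^h)-(DV(\nabla y)\,|\,0)\|_{L^{p'}}\to0$.
\end{itemize}
We call $y\in\A_h$ a {\em local minimizer of radius $r$\/} if $J^h(y)\le J^h(z)$ for all $z\in\A_h$ with $\|z-y\|_{L^\infty}\le r$. The first two theorems show that the critical radius is exactly of the order of the thickness.

\begin{theorem}\label{thm1}
Assume (h1)--(h3). Let $y^h$ be local minimizers of $J^h$ of radius $r_h$, where $r_h/h\to\infty$. Then $(y^h)$ converges to membrane theory.
\end{theorem}

\begin{theorem}\label{thm2}
Let $W=W_*$, $\omega=(0,1)^2$, and $f=0$. For every $\Lambda\ge1$ and $\eta>0$ there are data $\Gamma,y_0,b,g$ and, along a sequence $h\to0$, smooth local minimizers $y^h$ of radius $\Lambda h$ with the following properties: $\dist(\nabla y^h,SO(3))\le\eta$ everywhere, and $y^h$ converges uniformly to a map which is not a stationary point of $J_0$.
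\end{theorem}

The third theorem describes what happens below the critical radius. We call a stationary point $y$ of $J^h$ a {\em stable equilibrium\/} if
\begin{gather}
\int_{\Omega_h}\big(\nabla y^TDW(\nabla y)-W(\nabla y)Id\big):\nabla X\,d_hx=\int_{\Omega_h}f\cdot(\nabla y)X\,d_hx,\label{inner}\\
\int_{\Omega_h}D^2W(\nabla y)[\nabla\psi,\nabla\psi]\,d_hx\ge0\label{stable}
\end{gather}
for all $X\in C_c^\infty(\omega;\R^2)$ and all Lipschitz $\psi$ vanishing on $\partial\omega\times I_h$. Equation \eqref{inner} expresses stationarity under the inner variations $y(x+sX(x'))$, and is automatic for smooth solutions. Under (h4) below, every local minimizer in $W^{1,p}$ is a stable equilibrium, however small its neighbourhood of minimality.

For $\det F>0$ we write $W(F)=\hat W(F^TF)$ and introduce the second Piola--Kirchhoff stress and the cone of plane tensions,
\begin{gather*}
S(F):=F^{-1}DW(F)=2D\hat W(F^TF),\\
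\Pc:=\{\Sigma=\Sigma^T:\ \Sigma\ge0,\ \Sigma e_3=0\}.
\end{gather*}
We fix a compact set $K=SO(3)K\subset\{\det F>0\}$ and assume:
\begin{itemize}
\item[(h4)] $p\ge2$, $W$ is of class $C^2$, and $|D^2W(F)|\le C(1+|F|^{p-2})$;
\item[(h5)] if $F\in K$ and $S(F)\in\Pc$, then $D^2\hat W(F^TF)$ is positive definite and
\begin{equation}\label{support}
W(G)\ge W(F)+\tfrac12S(F):(G^TG-F^TF)\quad\text{for all }G\in\mthree,
\end{equation}
with equality only if $G^TG=F^TF$.
\end{itemize}
For $W_*$ condition (h5) holds for every $K$, so that arbitrarily large stretches are allowed. For any nondegenerate single-well energy it holds if $K$ is a small neighbourhood of $SO(3)$ (Lemma~\ref{examples}).

Let $D(z,r):=B_r(z)\times I_h$. For $z\in\omega$ with $\dist(z,\partial\omega)>\Lambda h$ put
$$
m^h_{\Lambda,\delta}(z):=\min_{F_*\in K}\fint_{D(z,\Lambda h)}\big(|\nabla y^h-F_*|-\delta\big)_+^p\,dx,
$$
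and put $m^h_{\Lambda,\delta}:=0$ elsewhere. We say that $(y^h)$ {\em has no $\delta$-folds\/} if $m^h_{\Lambda,\delta}\to0$ in measure for every fixed $\Lambda$.

\begin{theorem}\label{thm3}
Assume (h1), (h2), (h4), and (h5). There is $\delta>0$, depending only on $W$ and $K$, with the following property. Let $y^h$ be stable equilibria of $J^h$ such that $\dist(\nabla y^h,K)\to0$ in measure. Then $(y^h)$ converges to membrane theory if and only if it has no $\delta$-folds.
\end{theorem}

\begin{remark}
Wrinkles of wavelength much larger than $h$ are not folds, whatever their slope. Moreover $\delta$ does not depend on $h$. Hence the hypothesis also admits oscillations of wavelength $h$ and slope below $\delta$, which would carry an energy of order one; the theorem shows that they do not occur. In particular, stable equilibria with gradients in $K$ converge to membrane theory as soon as $|\nabla y^h-F_*(x')|\le\delta$ for some measurable field $F_*:\omega\to K$.
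\end{remark}

\begin{remark}
No bound on the energy is assumed in these theorems. The proof of Theorem~\ref{thm1} also applies to beams. There the limit is the string energy of \cite{ABP}, which is always convex, so that (h3) is not needed.
\end{remark}

\begin{remark}
As in \cite{LDR,MM}, the model imposes neither injectivity nor blow-up of $W$ as $\det F\to0$. The deformations of Theorem~\ref{thm2} are local diffeomorphisms, but they overlap themselves. We do not know whether there are injective examples.
\end{remark}

For a fixed radius Theorem~\ref{thm1} is what one expects from $\Gamma$-convergence and convexity. If $r_h$ is barely larger than $h$, however, a direct comparison gains an energy of order $r_h$ at most, which may be far below the error in the $\Gamma$-limit. We therefore use minimality only to obtain a Weierstrass condition on an intermediate scale, in the spirit of \cite{Mey}, and conclude by a monotonicity argument based on the exact Euler--Lagrange equations. The example in Theorem~\ref{thm2} is Rivlin's flexure \cite{Riv}, wound many times and stretched along its axis. The point is its minimality, which we deduce from the rigidity estimate of Friesecke, James, and M\"uller \cite{FJM02} and a calibration on $SO(3)$.

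The main work is in Theorem~\ref{thm3}. For two-dimensional membranes it is classical that stability excludes compression \cite{St}. In a plate the stress is compressive on one side of every bend, and we can only expect its weak limit to be tensile. We show that this suffices for compactness, by means of an identity in which bending, stretching, and work against the mean tension have the same sign. It may be viewed as a finite-strain counterpart of the a priori estimate for the von K\'arm\'an equations \cite{Ber}. The joint use of the stress and the energy-momentum tensor is familiar from the uniqueness theorem of Knops and Stuart \cite{KnS}, and the truncation in thin domains is taken from \cite{MMS,MM}.

\section{Preliminary results}

In this section we reduce convergence to membrane theory to a pointwise condition, and we discuss the hypotheses. The following form of the membrane limit will be used \cite{LDR,BFF}. If $U\subset\R^2$ is a bounded Lipschitz domain, $v\in W^{1,p}(U;\R^3)$, and $\|z^h-v\|_{L^p}\to0$, then
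\begin{equation}\label{gamma}
\liminf_{h\to0}\int_{U\times I_h}W(\nabla z^h)\,d_hx\ge\int_UQW_0(\nabla v)\,dx',
\end{equation}
and for every $v$ there is such a sequence whose energies converge to the right-hand side.

Let
\begin{gather*}
\gamma(F):=W(F)-V(F')\ge0,\qquad \Ct:=\{F:\gamma(F)=0\},\\
\mathcal R(F,G):=V(G')-W(F)-DW(F):(G-F).
\end{gather*}
By (h2) and Young's inequality,
\begin{equation}\label{Rlow}
\mathcal R(F,G)\ge c|F|^p-C(1+|G|^p).
\end{equation}

\begin{lemma}\label{contact}
The function $V$ is of class $C^1$. If $F\in\Ct$, then $\mathcal R(F,G)\ge0$ for all $G$, and equality implies $DW(F)=(DV(G')\,|\,0)$.
\end{lemma}

\begin{proof}
Let $F\in\Ct$ and let $Z$ be a subgradient of $V$ at $F'$. Then
$$
W(G)\ge V(G')\ge W(F)+Z:(G'-F')\quad\text{for all }G.
$$
Hence $DW(F)=(Z\,|\,0)$ and $\mathcal R(F,\cdot)\ge0$. If $\mathcal R(F,G)=0$, then $Z$ is also a subgradient at $G'$.

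By superlinearity and Carath\'eodory's theorem, every $A$ is a convex combination $\sum\theta_iF_i'$ with $\theta_i>0$ and $V(A)=\sum\theta_iW(F_i)$. Then $F_i\in\Ct$, and a subgradient at $A$ is a subgradient at each $F_i'$. It is therefore unique, so that $V\in C^1$.
\end{proof}

\begin{proposition}\label{criterion}
Let $y^h$ be stationary points of $J^h$. Then $\|\nabla y^h\|_{L^p}\le C$. The sequence converges to membrane theory if and only if $\gamma(\nabla y^h)\to0$ in measure, and in this case $|\nabla y^h|^p$ is equi-integrable.
\end{proposition}

\begin{proof}
Let $J_V\le J_0$ be obtained from $J_0$ by replacing $QW_0$ with $V$. Given $v\in\A_0$, put $z^h:=v+hb(x',x_3/h)\in\A_h$. Testing the Euler--Lagrange equations with $z^h-y^h$ gives
\begin{equation}\label{minty}
\int_{\Omega_h}\mathcal R(\nabla y^h,\nabla z^h)\,d_hx=J_V(v)-J^h(y^h)+o(1).
\end{equation}
By the Poincar\'e and trace inequalities, $-J^h(y^h)\le C(1+\|\nabla y^h\|_{L^p})$. Thus \eqref{Rlow} yields the bound on $\nabla y^h$. Up to subsequences, $\|y^h-y\|_{L^p}\to0$ for some $y\in\A_0$, and the load terms converge.

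Suppose that $\gamma(\nabla y^h)\to0$ in measure. Then $\dist(\nabla y^h,\Ct)\to0$ in measure. By Lemma~\ref{contact} the negative part of the integrand in \eqref{minty} tends to zero in measure, and by \eqref{Rlow} also in $L^1$. Together with \eqref{gamma} this gives
$$
J_V(y)\le J_0(y)\le\liminf J^h(y^h)\le\limsup J^h(y^h)\le\min J_V .
$$
Since \eqref{gamma} also implies $\liminf(\inf J^h)\ge\min J_0$, we obtain (a) and (b).

Now take $v=y$. The integrand in \eqref{minty} then tends to zero in $L^1$, so $|\nabla y^h|^p$ is equi-integrable by \eqref{Rlow}. The equality case of Lemma~\ref{contact} shows that the convergence in (c) holds in measure, hence in $L^{p'}$.

Conversely, (a) and (b) imply $\int W(\nabla y^h)\,d_hx\to\int V(\nabla y)\,dx'$. By the convexity of $V$ it follows that $\int\gamma(\nabla y^h)\,d_hx\to0$.
\end{proof}

\begin{lemma}\label{tensile}
Let $\det F>0$. If $F\in\Ct$, then $S(F)\in\Pc$. If $S(F)\in\Pc$ and \eqref{support} holds, then $F\in\Ct$.
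\end{lemma}

\begin{proof}
Write $S=S(F)$. If $F\in\Ct$, Lemma~\ref{contact} gives $Se_3=0$. Choosing $G=RF$ in that lemma we also find $FSF^T:(Id-R)\ge0$ for all $R\in SO(3)$. Taking for $R$ the half-turns about the eigenvectors of $FSF^T$, we see that the sum of any two of its eigenvalues is nonnegative. One eigenvalue is zero, so $S\ge0$.

For the second assertion note that
\begin{equation}\label{expand}
\tfrac12S:(G^TG-F^TF)=FS:(G-F)+\tfrac12S:(G-F)^T(G-F).
\end{equation}
Thus $W(F)+FS:(G-F)$ is an affine minorant of $W$. It depends only on $G'$ and touches $W$ at $F$.
\end{proof}

\begin{lemma}\label{examples}
{\rm(i)} Let $W$ be of class $C^2$ near $SO(3)$, vanish on $SO(3)$, and satisfy $W\ge c\,\dist^2(\cdot,SO(3))$. Then for $F$ close to $SO(3)$ the form $D^2\hat W(F^TF)$ is positive definite and, for all $G$,
\begin{equation}\label{strong}
W(G)\ge W(F)+\tfrac12S(F):(G^TG-F^TF)+c\,\dist^2(G,SO(3)F).
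\end{equation}
{\rm(ii)} The density $W_*$ satisfies the assumptions of {\rm(i)}, and (h1)--(h5) for every $K$.
\end{lemma}

\begin{proof}
(i) The function $\hat W$ is uniformly convex near $Id$. This gives \eqref{strong} for $F$ and $G$ in a fixed neighbourhood of $SO(3)$. Outside this neighbourhood $W(G)\ge c(1+|G|^2)$, while $W(F)$ and $S(F)$ are as small as we wish.

(ii) Conditions (h1), (h2), and (h4) hold with $p=4$ and $\theta=3$. To check (h5) we may assume, by isotropy, that $F={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_i>0$. With $j:=\det F$, the eigenvalues of $S(F)$ are $S_i=(\lambda_i^4-j)/\lambda_i^2$. Suppose they are nonnegative. Put $B:=G^TG$ and $s_i:=B_{ii}/\lambda_i^2$. By Hadamard's inequality $\det G\le j\sqrt{s_1s_2s_3}$. Hence the difference of the two sides of \eqref{support} is at least
\begin{multline*}
\tfrac14\sum_{i\ne l}B_{il}^2+\tfrac14\sum_i\lambda_i^4(s_i-1)^2+j\Big(1+\tfrac12\sum_i(s_i-1)-\sqrt{s_1s_2s_3}\Big)\\
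\ge\tfrac14\sum_{i\ne l}B_{il}^2+j\Big(\tfrac14(s_1^2+s_2^2+s_3^2+1)-\sqrt{s_1s_2s_3}\Big).
\end{multline*}
By the inequality of arithmetic and geometric means, the last bracket is nonnegative and vanishes only at $(1,1,1)$. There its Hessian has eigenvalues $1,1,\frac14$. This proves (h5). The case $F=Id$ and the quartic growth give the assumptions of (i).

For (h3) it suffices to consider $A=(a_1e_1\,|\,a_2e_2)$ with $a_1\ge a_2\ge0$. Choose $F$ as above with
$$
\lambda_1=\max\{a_1,1\},\qquad\lambda_2=\max\{a_2,\sqrt{\lambda_1}\},\qquad\lambda_3=(\lambda_1\lambda_2)^{1/3}.
$$
Then $j=\lambda_3^4$, $S(F)\in\Pc$, and $S_i(\lambda_i-a_i)=0$ for $i=1,2$. The affine minorant in the proof of Lemma~\ref{tensile} gives $V(A)\ge W_*(F)$. On the other hand $A$ is a laminate of the matrices $(\pm\lambda_1e_1\,|\pm\lambda_2e_2)$, so that $QW_0(A)\le W_*(F)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

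Bounded test functions are dense, so $y^h$ is stationary. By Proposition~\ref{criterion} we have to show that $\gamma(\nabla y^h)\to0$ in measure. Suppose that this fails.

\step{1}{Selection of a square.}
Choose $\ell=\ell_h\to0$ with $\ell\le r_h$ and $t:=h/\ell\to0$. The squares of a grid of side $\ell$ which lie in $\omega$ cover $\omega$ up to area $o(1)$. Those over which the mean of $|\nabla y^h|^p$ exceeds $M$ have total area at most $C/M$. We fix $M$ large, select a suitable square, and dilate both variables and values by $1/\ell$. Along a subsequence we obtain maps $v^t$ on $U\times I_t$, where $U=(0,1)^2$, such that
\begin{equation}\label{badsq}
\int|\nabla v^t|^p\,d_tx\le M,\qquad\int\min\{\gamma(\nabla v^t),1\}\,d_tx\ge c>0 .
\end{equation}
By local minimality,
\begin{equation}\label{locmin}
\int W(\nabla v^t)\,d_tx\le\int W(\nabla v^t+\nabla\psi)\,d_tx+C\ell
\end{equation}
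whenever $\psi\in W^{1,p}$, $|\psi|\le1$, and $\psi=0$ on $\partial U\times I_t$. After subtracting constants we may assume that $\|v^t-v\|_{L^p}\to0$ for some $v\in W^{1,p}(U;\R^3)$.

\step{2}{Comparison with a recovery sequence.}
Let $z^t$ be a recovery sequence for $v$ in \eqref{gamma}, and let $d:=z^t-v^t$. We apply De Giorgi's slicing argument both in the domain and in the target. Choose integers $N=N_t\to\infty$ with $4^N\|d\|_{L^p}\to0$. Let $\chi$ be Lipschitz, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty)$. For $N<j\le2N$ put
$$
\psi_j:=\big(1-\chi(2^j\dist(x',\partial U))\big)\,\chi(2^j|d|)\,d .
$$
These functions are admissible in \eqref{locmin}, and $|\nabla\psi_j|\le C(1+|\nabla d|)$. We have $\psi_j=d$ on
$$
A_j:=\{\dist(x',\partial U)\ge2^{1-j},\ |d|\le2^{-j}\},
$$
a set whose complement has measure $o(1)$. Let $B_j$ be the set where $\dist(x',\partial U)$ or $|d|$ lies in $(2^{-j},2^{1-j})$. Then $\psi_j=0$ outside $A_j\cup B_j$. Each point belongs to at most two of the $B_j$, so for some $j$
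$$
\int_{B_j}(1+|\nabla v^t|^p+|\nabla z^t|^p)\,d_tx\le C/N .
$$
Since $W\ge0$, it follows from \eqref{locmin} and (h3) that
$$
\int_{A_j}W(\nabla v^t)\,d_tx\le\int W(\nabla z^t)\,d_tx+o(1)=\int_UV(\nabla v)\,dx'+o(1).
$$
On the other hand $V((\nabla v^t)')\ge V(\nabla v)+DV(\nabla v):((\nabla v^t)'-\nabla v)$. The integral of the right-hand side over $A_j$ tends to $\int_UV(\nabla v)\,dx'$, by weak convergence. Therefore $\int_{A_j}\gamma(\nabla v^t)\,d_tx\to0$, contradicting \eqref{badsq}.\qed

\section{Proof of Theorem~\ref{thm2}}

The construction depends on an axial strain $\tau$ and a bending strain $\eps$. We first fix $\tau$ small, and then $\eps$ small in terms of $\tau$ and $\Lambda$. The constants $c,C$ are independent of $\tau,\eps,\Lambda,h$, and $\|\cdot\|$ is the norm of $L^2(\Omega_h)$.

\step{1}{A rolled-up equilibrium.}
For $a<1$ close to $1$ let $\mu$ solve
$$
3(\mu')^2\mu''=\mu^3,\qquad\mu(0)=a,\quad\mu'(0)=a^3,
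$$
and put $q:=(\mu')^3-\mu$. Then $q'=\mu^3-\mu'$, $q(0)=a^9-a<0$, $q'(0)=0$, and $q''$ is close to $8/3$ near the origin. Hence $q$ has two zeros whose distance $2\eps$ is comparable to $\sqrt{1-a}$. After a translation, $q(\pm\eps)=0$ and on $[-\eps,\eps]$
$$
|q|\le C\eps^2,\qquad|\mu-1|+|\mu'-1|\le C\eps .
$$
Moreover
$$
(q\mu)'=\mu^4+(\mu')^4-2\mu\mu'\ge2(\mu\mu'-1),
$$
with equality only where $\mu=\mu'=1$. By integration,
\begin{equation}\label{mumu}
\fint_{-\eps}^\eps\mu\mu'\,ds<1 .
\end{equation}

Let $h\to0$ in such a way that $k:=2\eps/h\in2\pi\mathbb N$. Set
$$
\lambda:=1+\tau,\qquad e_r:=(0,\sin kx_2,\cos kx_2),\qquad e_\vartheta:=(0,\cos kx_2,-\sin kx_2),
$$
and
$$
y^h(x):=\lambda x_1e_1+\sqrt\lambda\,k^{-1}\mu(kx_3)\,e_r .
$$
With $\mu$ and $q$ evaluated at $kx_3$, the gradient $F:=\nabla y^h$ and the stress $P:=DW_*(F)=FF^TF-{\rm cof}\,F$ are
$$
F=\big(\lambda e_1\,\big|\,\sqrt\lambda\,\mu e_\vartheta\,\big|\,\sqrt\lambda\,\mu'e_r\big),\qquad
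P=\big(\sigma e_1\,\big|\,\partial_3\Phi\,\big|-\partial_2\Phi\big),
$$
where
$$
\sigma:=\lambda^3-\lambda\mu\mu'\in[\tau,3\tau],\qquad\Phi:=\lambda^{3/2}k^{-1}q\,e_\vartheta,\qquad|\Phi|\le C\eps h .
$$
Thus $\div P=0$, and $\Phi$ and $Pe_3$ vanish on the faces $x_3=\pm h/2$. Also $\dist(F,SO(3))\le C\tau\le\eta$.

Let $\Gamma$ consist of the sides $x_2=0$ and $x_2=1$, where we prescribe the values of $y^h$. They have the form $y_0+hb(x_3/h)$ with $y_0=\lambda x_1e_1$. On the sides $x_1=1$ and $x_1=0$ we take $g=\sigma e_1$ and $g=-\sigma e_1$, respectively; note that $\sigma$ is a function of $x_3/h$. Then $y^h$ is a stationary point of $J^h$, and $y^h\to y_0$ uniformly.

The matrices $F_\pm={\rm diag}(\lambda,\pm\sqrt\lambda,\pm\sqrt\lambda)$ belong to $\Ct$ and have the same stress $(\lambda^3-\lambda)e_1\otimes e_1$. Since $\nabla y_0=\frac12(F_+'+F_-')$, the derivative of $QW_0=V$ at $\nabla y_0$ is $(\lambda^3-\lambda)e_1\otimes e_1$. By \eqref{mumu} we have $\bar\sigma>\lambda^3-\lambda$. Hence the first variation of $J_0$ at $y_0$ in the direction $x_1x_2(1-x_2)e_1$ is not zero.

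\step{2}{Decomposition of a competitor.}
Let $z\in\A_h$ satisfy $|z-y^h|\le\Lambda h$. Extend it by $y^h$ for $x_2\notin(0,1)$, and let $d:=\dist(\nabla z,SO(3)F)$. Divide $\omega$ into equal squares of side comparable to $h$, arranged in rows parallel to $e_2$.

Over two adjacent squares $F$ is close to a constant rotation, so $y^h$ is uniformly bi-Lipschitz there. Proposition~\ref{rigidity}, applied to $z\circ(y^h)^{-1}$, gives a rotation $Q$ with $\int|\nabla z-QF|^2\le C\int d^2$ over this pair. Within each row we assign this rotation to the common side of the pair. At $x_2=0$ and $x_2=1$ we may take $Q=Id$, because $\nabla z=F$ on one of the two squares. We interpolate in $x_2$ along geodesics of $SO(3)$. This yields $Q:\omega\to SO(3)$, which in each row depends only on $x_2$ and equals $Id$ at both ends, such that
\begin{equation}\label{QH}
\|H\|+h\|\partial_2Q\|\le C\|d\|,\qquad H:=Q^T\nabla z-F .
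\end{equation}
Since $y^h$ is stationary,
$$
J^h(z)-J^h(y^h)=\int_{\Omega_h}\big(W_*(F+H)-W_*(F)-P:(\nabla z-F)\big)\,d_hx .
$$
Using \eqref{strong}, \eqref{expand}, \eqref{QH}, and $|S(F)|\le C\tau$, we obtain
\begin{equation}\label{diff}
J^h(z)-J^h(y^h)\ge(c-C\tau)\|d\|^2+\int_{\Omega_h}P:(Q^T-Id)\nabla z\,d_hx .
\end{equation}

\step{3}{The work of the stress.}
Let $s:=|Qe_1-e_1|=|Q^Te_1-e_1|$. The first column contributes to the last integrand the amount
$$
\sigma\,e_1\cdot(Id-Q)(\lambda e_1+He_1)\ge\sigma\big(\tfrac12s^2-s|H|\big)\ge\tfrac\tau4s^2-3\tau|H|^2 .
$$
For the other two columns, note that $\Psi:=(Q-Id)\Phi$ vanishes on the boundary of each section $\{x_1={\rm const}\}$. Hence $\int(\partial_3\Psi\cdot\partial_2z-\partial_2\Psi\cdot\partial_3z)\,d_hx=0$, and these columns contribute
$$
\int_{\Omega_h}(\partial_2Q)\Phi\cdot\partial_3z\,d_hx=\int_{\Omega_h}(\alpha\times\Phi)\cdot\big(\sqrt\lambda\,\mu'e_r+He_3\big)\,d_hx ,
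$$
where $\alpha$ is the axial vector of $Q^T\partial_2Q$. We have $(\alpha\times e_\vartheta)\cdot e_r=\alpha_1$, and the scalar factor multiplying this term depends only on $x_3$. So \eqref{QH} and \eqref{diff} give
\begin{equation}\label{diff2}
J^h(z)-J^h(y^h)\ge(c-C\tau)\|d\|^2+\tfrac\tau4\|s\|^2-C\eps h\Big|\int_\omega\alpha_1\,dx'\Big| .
\end{equation}
The last term represents the energy that could be released by unwinding.

\step{4}{A calibration.}
Let $\Theta$ be a smooth function on $SO(3)$ which equals
$$
\arctan\frac{Q_{32}-Q_{23}}{Q_{22}+Q_{33}}
$$
near the identity. Regard $\alpha_1$ as a left-invariant one-form on $SO(3)$. The smooth one-form $\alpha_1-d\Theta$ vanishes at every rotation about $e_1$ by a small angle, and the distance of $Q$ from the rotations about $e_1$ is at most $Cs$. Hence there is an absolute constant $c_0>0$ such that, with $Z:=\{x'\in\omega:|Q-Id|>c_0\}$,
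$$
|\alpha_1-\partial_2(\Theta\circ Q)|\le C(s+1_Z)|\partial_2Q| .
$$
The function $\partial_2(\Theta\circ Q)$ integrates to zero over each row. Therefore
\begin{equation}\label{calib}
h\Big|\int_\omega\alpha_1\,dx'\Big|\le C\|d\|\big(\|s\|+|Z|^{1/2}\big).
\end{equation}

To estimate $|Z|$ we divide the rows into blocks of equal length $\rho\in[L\Lambda h,2L\Lambda h]$. On a block, the mean of
$$
\partial_2(z-y^h)=\sqrt\lambda\,\mu\,(Q-Id)e_\vartheta+QHe_2
$$
has norm at most $2/L$. The vector $e_\vartheta$ varies by at most $k\rho\le4\eps L\Lambda$, and $Q$ by at most $\rho\fint|\partial_2Q|$. Since $|Q-Id|\le C(s+|(Q-Id)e_\vartheta|)$, at every point of the block we have
$$
|Q-Id|\le C\Big(\frac1L+\eps L\Lambda\Big)+C\fint\big(\rho|\partial_2Q|+|H|+s\big)\,dx .
$$
We fix $L$ large and take $\eps$ so small that the first term is at most $c_0/2$. On every block which meets $Z$ the mean of $\rho^2|\partial_2Q|^2+|H|^2+s^2$ is then at least $c$. By \eqref{QH}, $|Z|^{1/2}\le C(\Lambda\|d\|+\|s\|)$. Now \eqref{diff2} and \eqref{calib} yield
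$$
J^h(z)-J^h(y^h)\ge(c-C\tau-C\eps\Lambda)\|d\|^2+\tfrac\tau4\|s\|^2-C\eps\|d\|\,\|s\| .
$$
This is nonnegative for our choice of $\tau$ and $\eps$.\qed

\section{Proof of Theorem~\ref{thm3}}

Let $B$ be the unit disc. Let $\beta$ be a bounded, nonnegative, uniformly continuous function on $\mthree$ which equals $\dist(S(F),\Pc)$ near $K$. The core of the proof is the following gap theorem. In it we write $F=\nabla u$ and $P=DW(F)$, omitting the index of the sequence.

\begin{proposition}\label{gap}
For every $F_*\in K$ there is $\delta_*>0$ with the following property. Consider sequences $t\to0$, $\eta\to0$, and $u:B\times I_t\to\R^3$ such that $|F-F_*|\le\delta_*$ a.e.\ and
\begin{gather}
\Big|\int P:\nabla\psi\,d_tx\Big|\le\eta\|\nabla\psi\|_{L^\infty},\label{a1}\\
\Big|\int(F^TP-W(F)Id):\nabla X\,d_tx\Big|\le\eta\|\nabla X\|_{L^\infty},\label{a2}\\
\int D^2W(F)[\nabla\psi,\nabla\psi]\,d_tx\ge-\eta\|\nabla\psi\|^2_{L^\infty}\label{a3}
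\end{gather}
for all Lipschitz $\psi$ vanishing on $\partial B\times I_t$ and all $X\in C^\infty_c(B;\R^2)$. Then $\int\beta(F)\,d_tx\to0$.
\end{proposition}

\begin{proof}
Within this proof we write $\delta$ for $\delta_*$. Constants $c,C$ depend only on $W$ and $F_*$. Suppose that the conclusion fails.

\step{1}{Reduction to constant weak limits.}
Along a subsequence the thickness averages of $F$, $P$, and $\beta(F)$ converge weakly$^*$. Let $z$ be a Lebesgue point of the three limits at which the last one is positive. The maps $s^{-1}u(z+sx)$ satisfy the same assumptions, with $t/s$ and $\eta/s^2$ in place of $t$ and $\eta$. Letting $s\to0$ sufficiently slowly, we may assume that the three weak$^*$ limits are constants $F_0$, $P_0$, and $\beta_0>0$. After adding constants to $u$ we have
$$
\rho:=u-F_0x\to0\quad\text{uniformly},\qquad G:=\nabla\rho=F-F_0,\qquad|G|\le2\delta .
$$

Let $0\le\varphi\in C_c^\infty(B)$ with $\int\varphi\,dx'=1$. For a bounded sequence of functions $a$ put
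$$
\mean a:=\lim\int\varphi\,a\,d_tx,\qquad\|a\|:=\mean{|a|^2}^{1/2},
$$
the limit being taken along a fixed free ultrafilter. Using $\varphi\psi$ and $\varphi X$ in \eqref{a1} and \eqref{a2}, we find
\begin{equation}\label{EL}
\mean{P:\nabla\psi}=0,\qquad\mean{(F^TP-W(F)Id):\nabla X}=0
\end{equation}
for all equi-Lipschitz sequences $\psi$ and $X$ which tend to zero uniformly, where $X=X(x')$ is smooth with values in $\R^2$. They need only be defined near the support of $\varphi$.

\step{2}{The mean stress is a plane tension.}
Let $\Sigma:=F_0^{-1}P_0$, so that $|\Sigma-S(F_*)|\le C\delta$. The choices $\psi=x_3e_i$ and $\psi=\rho_je_i$ in \eqref{EL} give $P_0e_3=0$ and $\mean{PG^T}=0$. As $\varphi$ is arbitrary, the thickness averages of the symmetric matrices $PF^T$ converge weakly$^*$ to $F_0\Sigma F_0^T$. Thus $\Sigma$ is symmetric and $\Sigma e_3=0$.

Let $v\in C_c^\infty(B)$ and $n:=F_0^{-T}e_3$. Define $\tilde v$ on $\R^3$ by $\tilde v(F_0x)=v(x')$, and put
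$$
Y(y):=\tilde v(y)\,n-(n\cdot y)\nabla\tilde v(y).
$$
Then $\nabla Y=n\otimes\nabla\tilde v-\nabla\tilde v\otimes n-(n\cdot y)\nabla^2\tilde v$. Since $\rho\to0$ and $n\cdot u\to0$ uniformly, $\psi:=Y\circ u$ is eventually admissible in \eqref{a3}. Moreover $\nabla\psi-AF\to0$ uniformly, where
$$
A:=n\otimes m-m\otimes n,\qquad m:=F_0^{-T}\nabla v(x').
$$
Since $A$ is skew-symmetric, frame indifference gives $D^2W(F)[AF,AF]=PF^T:A^TA$. Using $\Sigma F_0^Tn=0$, we obtain in the limit
$$
0\le\int_BF_0\Sigma F_0^T:A^TA\,dx'=|n|^2\int_B\Sigma\nabla v\cdot\nabla v\,dx' .
$$
Hence $\Sigma\in\Pc$.

If $S(F_*)\notin\Pc$, this is already a contradiction for small $\delta$. Otherwise $\mathcal L:=4D^2\hat W(F_*^TF_*)$ is positive definite by (h5). By the inverse function theorem there is a symmetric matrix $\CG_0$ with
$$
2D\hat W(\CG_0)=\Sigma,\qquad\mu:=\CG_0-F_0^TF_0=O(\delta).
$$
We measure strain and stress from this state, setting
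$$
E:=\tfrac12(F^TF-\CG_0),\qquad T:=S(F)-\Sigma .
$$
Then $|T-\mathcal LE|\le\kappa(\delta)|E|$, where $\kappa(\delta)\to0$ as $\delta\to0$. We shall prove that
$$
\mathcal D:=\|E\|^2+\|G\Sigma^{1/2}\|^2=0 .
$$
This contradicts $\beta_0>0$, because $\beta(F)\le|T|$.

\step{3}{Regularization on the scale of the thickness.}
Let $r:=\Lambda t$, with $\Lambda\ge1$ to be fixed. Let $\zeta$ be a smooth even probability density supported in the disc of radius $1/2$, let $\zeta^r:=r^{-2}\zeta(\cdot/r)$, and put $a_r:=\zeta^r*\zeta^r*\bar a$. Since $r\to0$, the weight $\varphi$ commutes with these convolutions in the limit. Thus
\begin{equation}\label{moll}
\|a_r\|\le\|a\|,\qquad\|r\nabla a_r\|\le C\|a\|,\qquad\mean{\mathcal Ma\cdot a_r}\ge0
\end{equation}
for every constant, symmetric, nonnegative linear map $\mathcal M$.

We claim that for any function $N$ with Lipschitz constant $L$ on the ball $\{|F-F_*|\le\delta\}$
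\begin{equation}\label{korn}
\|N(F)-N(F)_r\|+\|r\nabla N(F)_r\|\le C_\Lambda L\|E\| .
\end{equation}
Indeed, let $F_z$ be the mean of $F$ over $D(z,2r)$. Then
$$
\sym\big(F_*^T(F-F_z)\big)=E+{\rm const}+O(\delta|F-F_z|),
$$
and the left-hand side has mean zero. The shape of $D(z,2r)$ depends only on $\Lambda$. So, if $\delta$ is small in terms of $\Lambda$, Korn's inequality for $F_*^T(u-F_zx)$ gives
$$
\fint_{D(z,2r)}|F-F_z|^2\,dx\le C_\Lambda\fint_{D(z,2r)}|E|^2\,dx .
$$
We compare $N(F)$ and $N(F)_r$ with $N(F_z)$ on $D(z,r)$ and integrate against $\varphi(z)\,dz$. This proves \eqref{korn}.

In what follows $\mathcal E$ denotes any quantity with
$$
|\mathcal E|\le\big(C/\Lambda+C_\Lambda\delta\big)\mathcal D .
$$

\step{4}{Outer variation by the fluctuation.}
Take $\psi=\rho$ in \eqref{EL}. Since $\mean G=0$, we get
$$
\|G\Sigma^{1/2}\|^2+\mean{T:F^TG}=0 .
$$
From the definitions,
$$
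\sym(F^TG)=2E+\mu-\sym(F_0^TG),\qquad\sym(F_0^TG)=E+\tfrac12\mu-\tfrac12G^TG .
$$
Moreover $\mean{FT}=P_0-F_0\Sigma=0$. Hence $\mean T=-F_0^{-1}\mean{GT}$, and therefore $\mean{T:\mu}=-\mean{T:\mu F_0^{-1}G}$. As $F_0^T+\mu F_0^{-1}=\CG_0F_0^{-1}$, we arrive at the exact identity
\begin{equation}\label{virial}
\|G\Sigma^{1/2}\|^2+2\mean{T:E}=\mean{T:H},\qquad H:=\sym(\CG_0F_0^{-1}G).
\end{equation}
The difference
$$
H-E=\tfrac12\mu-\tfrac12G^TG+\sym(\mu F_0^{-1}G)
$$
is a function of $F$ with Lipschitz constant $C\delta$. By \eqref{moll} and \eqref{korn},
\begin{gather}
\|G\Sigma^{1/2}\|^2+\mean{T:E}+\mean{T:E_r}=\mean{T:H_r}+\mathcal E,\label{virial2}\\
\|t\nabla H_r\|\le\big(C/\Lambda+C_\Lambda\delta\big)\|E\| .\label{gradH}
\end{gather}

To estimate $\mean{T:H_r}$ we write
$$
F_0^{-1}\rho_r=X+w\,\CG_0^{-1}e_3,\qquad X\cdot e_3=0,
$$
and put $k:=\nabla w+\CG_0F_0^{-1}G_re_3$. Then
\begin{equation}\label{split}
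H_r=\sym(\CG_0\nabla X)+\sym(k\otimes e_3),\qquad|\nabla X|+|k|\le C\delta .
\end{equation}
The upper left $2\times2$ block of $H_r$ is the symmetric gradient of the planar field $\CG_0''X$, where $\CG_0''$ is the corresponding block of $\CG_0$. The second derivatives of a vector field are linear combinations of the first derivatives of its symmetric gradient. Hence $|\nabla^2X|\le C|\nabla H_r|$ and, by \eqref{split},
\begin{equation}\label{gradk}
|\nabla k|\le C|\nabla H_r| .
\end{equation}

\step{5}{Variation across the thickness.}
Let $a:=(F_r)^{-T}k$. By \eqref{korn}, \eqref{gradH}, and \eqref{gradk} we have $\|t\nabla a\|\le(C/\Lambda+C_\Lambda\delta)\|E\|$. The sequence $\psi=x_3a$ is admissible in \eqref{EL}, and $Pe_3=FTe_3$. Thus
$$
\mean{Te_3\cdot F^Ta}=-\mean{x_3P:\nabla a}=-\mean{x_3(P-F_r\Sigma):\nabla a},
$$
since $F_r\Sigma:\nabla a$ does not depend on $x_3$. Now $P-F_r\Sigma=FT+(G-G_r)\Sigma$ has norm at most $C\mathcal D^{1/2}$, while $|F^Ta-k|\le C\delta|F-F_r|$. Therefore
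\begin{equation}\label{director}
\mean{T:k\otimes e_3}=\mathcal E .
\end{equation}

\step{6}{Inner variation.}
By the choice of $\CG_0$,
$$
W(F)=\tfrac12\Sigma:F^TF+{\rm const}+O(|E|^2).
$$
Also $F^TP=F^TF\Sigma+\CG_0T+2ET$. We use the field $X$ of Step~4 in \eqref{EL}. Since $\mean{\nabla X}=0$ and $|\nabla X|\le C\delta$, this gives
$$
\mean{T:\CG_0\nabla X}+\big\langle F^TF\Sigma:\nabla X-\tfrac12(\Sigma:F^TF)\,\div X\big\rangle=\mathcal E .
$$
We insert $F=F_0+G$ in the second term. The part which is independent of $G$ has mean zero. The part which is quadratic in $G$ is bounded by $C\delta\mathcal D$, because
$$
G^TG\Sigma:\nabla X=G\Sigma^{1/2}:G\nabla X\Sigma^{1/2},\qquad|\nabla X\Sigma^{1/2}|\le C|G_r\Sigma^{1/2}| .
$$
The linear part is
$$
G\Sigma:F_0\nabla X+\sum_{i=1}^3\sum_{j,l=1}^2(F_0\Sigma)_{il}\big(\partial_j\rho_i\,\partial_lX_j-\partial_l\rho_i\,\partial_jX_j\big).
$$
The last bracket equals $\partial_j(\rho_i\partial_lX_j)-\partial_l(\rho_i\partial_jX_j)$, so its mean is zero.

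Finally $F_0X=\Pi\rho_r$, where $\Pi$ is the projection onto $F_0\R^2$ along $F_0\CG_0^{-1}e_3=n+O(\delta)$. Thus $\Pi$ differs from an orthogonal projection by $O(\delta)$. Since $\Sigma e_3=0$, \eqref{moll} gives
$$
\mean{G\Sigma:F_0\nabla X}=\mean{G\Sigma^{1/2}:\Pi(G\Sigma^{1/2})_r}\ge-C\delta\mathcal D .
$$
We conclude that
\begin{equation}\label{innerest}
\mean{T:\CG_0\nabla X}\le\mathcal E .
\end{equation}

\step{7}{Conclusion.}
We have $\mean{T:E}\ge(c-\kappa(\delta))\|E\|^2$ and, by \eqref{moll}, $\mean{T:E_r}\ge-\kappa(\delta)\|E\|^2$. Combining \eqref{virial2}, \eqref{split}, \eqref{director}, and \eqref{innerest}, we obtain
$$
c\,\mathcal D\le\big(C/\Lambda+C_\Lambda\delta+2\kappa(\delta)\big)\mathcal D .
$$
Choosing first $\Lambda$ large and then $\delta$ small gives $\mathcal D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Cover $K$ by finitely many open balls with centres $F_*$ and radii $\delta_*$ as in Proposition~\ref{gap}. Let $C_0$ be the constant of Lemma~\ref{truncate}. We choose $\delta$ so that every closed ball of radius $C_0\delta$ centred in $K$ lies in one of these balls.

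\step{1}{Sufficiency.}
Assume that $(y^h)$ has no $\delta$-folds. Then $m^h_{\Lambda_h,\delta}\to0$ in measure for some $\Lambda_h\to\infty$ with $\ell:=\Lambda_hh\to0$.

Suppose that $\beta(\nabla y^h)$ does not tend to zero in measure. Along a subsequence, its mean over $D(z,\ell)$ is at least $c$ for all $z$ in a set of area at least $c$. Among these points we can choose $z_h$ with $B_\ell(z_h)\subset\subset\omega$ and $m^h_{\Lambda_h,\delta}(z_h)\to0$. Let $F_h\in K$ realize this minimum, let $t:=1/\Lambda_h$, and set
$$
v(x):=\ell^{-1}y^h(z_h+\ell x)\qquad\text{for }x\in B\times I_t .
$$
Lemma~\ref{truncate}, applied to $v-F_hx$, provides $u$ with
$$
|\nabla u-F_h|\le C_0\delta,\qquad\|\nabla u-\nabla v\|_{L^p}\to0 .
$$
By stationarity, \eqref{inner}, and \eqref{stable}, the maps $v$ satisfy \eqref{a1}--\eqref{a3} with $\eta=C\ell$. The coefficients in these inequalities are continuous functions of the gradient with growth of order at most $p$. They therefore change by $o(1)$ in $L^1$ when $v$ is replaced by $u$. So Proposition~\ref{gap} applies to a subsequence of the $u$, and gives $\int\beta(\nabla v)\,d_tx\to0$. This contradicts the choice of $z_h$.

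Thus $\nabla y^h$ approaches the compact set $\{F\in K:S(F)\in\Pc\}$ in measure. This set is contained in $\Ct$ by (h5) and Lemma~\ref{tensile}. Proposition~\ref{criterion} shows that $(y^h)$ converges to membrane theory.

\step{2}{Necessity.}
Assume that $(y^h)$ converges to membrane theory. It suffices to argue along a subsequence as in (b). By Proposition~\ref{criterion} and (c), the gradient $\nabla y^h(x)$ approaches in measure the set
$$
\mathcal F(x'):=\big\{F\in K\cap\Ct:\ DW(F)=(DV(\nabla y(x'))\,|\,0)\big\},
$$
which is therefore nonempty for a.e.\ $x'$. If $F,G\in\mathcal F(x')$, then $S(F)\in\Pc$ by Lemma~\ref{tensile}. Moreover $W(G)=W(F)+DW(F):(G-F)$, because the tangent planes of $W$ at $F$ and $G$ are parallel and both support $W$. By \eqref{expand} equality holds in \eqref{support}, so that $G^TG=F^TF$.

Hence $\mathcal F(x')\subset SO(3)U(x')$ for a measurable field $U$ of positive definite matrices in $K$. By equi-integrability, $\dist(\nabla y^h,SO(3)U)\to0$ in $L^2$. Since translations are continuous in $L^2$, for every fixed $\Lambda$
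$$
\fint_{D(z,\Lambda h)}\dist^2\big(\nabla y^h,SO(3)U(z)\big)\,dx\to0
$$
in measure with respect to $z$. Proposition~\ref{rigidity}, applied on $U(z)D(z,\Lambda h)$, allows us to replace the set $SO(3)U(z)\subset K$ by one of its elements. Using again the equi-integrability of $|\nabla y^h|^p$, we conclude that $m^h_{\Lambda,\delta}\to0$ in measure.
\end{proof}

\section{Rigidity and truncation}

We record here the two known tools used above. The first is the rigidity estimate \cite[Theorem~3.1]{FJM02}; for the uniformity of the constant see \cite{FJM06}.

\begin{proposition}\label{rigidity}
Let $U\subset\R^3$ be a bounded connected Lipschitz domain. For every $v\in W^{1,2}(U;\R^3)$ there is $Q\in SO(3)$ such that
$$
\|\nabla v-Q\|_{L^2(U)}\le C\|\dist(\nabla v,SO(3))\|_{L^2(U)} .
$$
The constant is invariant under dilations of $U$, and can be chosen uniformly for uniformly bi-Lipschitz images of $U$.
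\end{proposition}

The second is Lipschitz truncation, transferred to thin domains by reflection as in \cite{MMS}.

\begin{lemma}\label{truncate}
There are constants $C_0,C$, depending only on $p$, with the following property. For all $t\in(0,1)$, $\delta>0$, and $v\in W^{1,p}(B\times I_t;\R^3)$ there is a Lipschitz map $u$ such that
$$
|\nabla u|\le C_0\delta,\qquad\|\nabla u-\nabla v\|_{L^p}\le C\|(|\nabla v|-\delta)_+\|_{L^p}.
$$
\end{lemma}

\begin{proof}
Extend $v$ to $B\times(-1,1)$ by repeated even reflection in $x_3$. By \cite[Proposition~A.1]{FJM02} there is a map $u$ on this fixed domain with $|\nabla u|\le C_0\delta$ and
$$
\int|\nabla u-\nabla v|^p\,dx\le C\int_{\{|\nabla v|>2\delta\}}|\nabla v|^p\,dx\le C\int(|\nabla v|-\delta)_+^p\,dx .
$$
The domain contains at least $c/t$ complete copies of $B\times I_t$ and is covered by at most $C/t$ copies. We restrict $u$ to the complete copy which contributes least to the left-hand side, and reflect it back.
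\end{proof}

\end{document}
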